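\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\idx}{idx}

\title{On the long cycle and two branching rules for the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Specht module has a Kazhdan--Lusztig basis indexed by standard Young
tableaux. Extending a theorem of Rhoades from rectangles to all shapes, Gossow
and Yacobi showed that the long cycle acts on this basis by promotion, up to
signs and lower terms. We give a short proof which uses neither the action of
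the long element, nor evacuation, nor the $\mu$-function. The stabilisers of
$n$ and of $1$ act by block triangular matrices with the same diagonal blocks,
the long cycle intertwines the two actions, and Schur's lemma does the rest.
We also give a short proof of the extension to separable permutations.
\end{abstract}

\maketitle

\section{Main Results}

Let $\lambda$ be a partition of $n\geq 2$. The Specht module $S^\lambda$ of the
symmetric group $S_n$ has a Kazhdan--Lusztig (KL) basis
$\{C_T\mid T\in SYT(\lambda)\}$, indexed by the standard Young tableaux of shape
$\lambda$. A few permutations act on it through classical operations on
tableaux. Up to sign, the long element acts by evacuation, as shown by
Berenstein--Zelevinsky \cite{BZ} and Stembridge \cite{St}. For rectangular
$\lambda$, Rhoades \cite{Rh} showed that the long cycle $c=(1,2,\dots,n)$ acts,
again up to sign, by the promotion operator $\pr$.

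Gossow and Yacobi \cite{GY} found what remains of Rhoades' theorem for other
shapes. Count the removable boxes of $\lambda$ as $1,\dots,r$ from top to bottom,
and let $\mu_i$ be the partition left when box $i$ is taken away. A tableau $T$
has \emph{index} $\idx(T)=i$ if its entry $n$ lies in box $i$. List the KL basis
in any order in which the index weakly increases, and write $[w]$ for the
resulting matrix of $w\in S_n$. We normalise QR decompositions so that $R$ has
positive diagonal, which makes them unique.

\begin{Theorem}[{\cite[Theorem 1.1]{GY}}]\label{thm:main}
For every $\lambda\vdash n$ there are signs $\epsilon_1,\dots,\epsilon_r$ and
integers $a_{T',T}$ such that, for all $T\in SYT(\lambda)$,
\begin{equation}\label{eq:main}
c\cdot C_T=\epsilon_{\idx(T)}\,C_{\pr(T)}
+\sum_{\idx(T')<\idx(T)}a_{T',T}\,C_{\pr(T')}.
\end{equation}
The orthogonal factor in $[c]=QR$ is given by
$QC_T=\epsilon_{\idx(T)}C_{\pr(T)}$.
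\end{Theorem}

The proof in \cite{GY} writes $c$ as the product of the long elements of $S_n$
and $S_{n-1}$, and $\pr$ as a product of two evacuations, and applies the
Berenstein--Zelevinsky--Stembridge theorem twice. Rush \cite{Ru} had done this
for rectangles. For general shapes, \cite{GY} also needs a branching rule, which
it obtains from a case analysis in the Bruhat order and a lemma of Rhoades on the
$\mu$-function. A second proof \cite{GY2} goes through perverse equivalences.

We give a direct proof with none of these inputs. Let $\Pi$ be the permutation
matrix with $\Pi C_T=C_{\pr(T)}$, and let $d(T)$ be $T$ with its entry $n$
erased. Cut all matrices into blocks according to the index. The rows and columns
of the $i$th diagonal block are then labelled, through $d$, by $SYT(\mu_i)$.

\begin{Theorem}\label{thm:branching}
For $g\in S_{n-1}$, the matrices $[g]$ and $\Pi^{-1}[cgc^{-1}]\Pi$ are both
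block upper triangular. In both, the $i$th diagonal block is the matrix of $g$
in the KL basis of $S^{\mu_i}$.
\end{Theorem}

The statement about $[g]$ is the branching rule of \cite[Theorem 1.2]{GY}; see
also \cite{Pa}. Our observation is that one short argument proves both
statements. We compute the first matrix in the left cell whose recording tableau
is filled by columns, and the second in the cell whose recording tableau is
filled by rows. Since $\Pi^{-1}[c]$ intertwines the two matrices,
Theorem~\ref{thm:main} then follows from Schur's lemma.

The tools are not new. Restriction of cells to a parabolic subgroup
(Lemma~\ref{lem:coset}) goes back to Barbasch and Vogan \cite{BV}, and we include
the standard proof. The cells which occur on restriction to $S_{n-1}$ are
described by reverse insertion in \cite{MP}, and Blasiak \cite{Bl} describes them
for both copies of $S_{n-1}$. The use of Schur's lemma to identify a group element
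with an operator on tableaux is taken from \cite{St} and \cite{Rh}, where it is
applied to a single irreducible module.

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:branching}
and~\ref{sec:cycle}. In Section~\ref{sec:other} we use Lemma~\ref{lem:coset} once
more to prove the remaining theorem of \cite{GY}, which was announced there and
proved by categorical methods in \cite{GY2}. A permutation is \emph{separable} if
it can be built from the identity of $S_1$ by direct and skew sums.

\begin{Theorem}[{\cite[Theorem 1.3]{GY}}]\label{thm:separable}
Let $w\in S_n$ be separable and $\lambda\vdash n$. For a suitable ordering of the
KL basis of $S^\lambda$, the orthogonal factor in $[w]=QR$ is a signed
permutation matrix. Its underlying bijection $\varphi$ is the product of partial
evacuations described in Section~\ref{sec:other}.
\end{Theorem}

\section{Background}

We list here the textbook facts on which the proof of Theorem~\ref{thm:main}
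rests. They can be found in \cite{Fu,Sa} for tableaux, and in \cite{BB} for
Coxeter groups and cells.

\subsection{Combinatorics}
A permutation $w$ is identified with the word $w(1)\cdots w(n)$, so that left
multiplication acts on letters. We also identify $w$ with its RSK pair
$(P(w),Q(w))$ of insertion and recording tableaux. All words have distinct
letters.
\begin{enumerate}
\item[(R1)] $P(w^{-1})=Q(w)$.
\item[(R2)] For a word $z$ and a letter $k$, the tableau $P(zk)$ is obtained from
$P(z)$ by row insertion of $k$, and $P(kz)$ by column insertion of $k$. In either
case, reverse bumping from the new box recovers $P(z)$ and $k$.
\item[(R3)] Erasing the largest letter of $z$ erases it from $P(z)$. Erasing the
smallest letter of $z$ erases it from $P(z)$, after which the hole is removed by
a jeu de taquin slide.
\end{enumerate}

To form $\pr(T)$, erase $n$ from $T$, slide the hole to the north-west corner by
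jeu de taquin, add $1$ to each entry, and put $1$ in the hole. Slides are
reversible, so (R3) has the following consequence.
\begin{enumerate}
\item[(R4)] If $P(w)=\pr(T)$, and $u$ is obtained from $w$ by erasing $1$ and
lowering the other letters by $1$, then $P(u)=d(T)$.
\end{enumerate}

\subsection{Representation theory}
Let $I=\{s_1,\dots,s_{n-1}\}$ be the set of simple transpositions, $l$ the length
function and $<$ the Bruhat order. For $J\subseteq I$, let $S_J$ be the subgroup
generated by $J$. Each $w\in S_n$ factors uniquely as $w=ux$, where $u\in S_J$
and $x$ is \emph{$J$-minimal}, meaning shortest in the coset $S_Jw$. We have
$l(w)=l(u)+l(x)$, and we call $l(x)$ the \emph{$J$-depth} of $w$.

The Hecke algebra has a $\bZ[t^{\pm1}]$-basis $\{H_w\mid w\in S_n\}$, with
$H_vH_w=H_{vw}$ when the lengths add, and $(H_s-t)(H_s+t^{-1})=0$ for $s\in I$.
The bar involution is the ring automorphism with $\overline{t}=t^{-1}$ and
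$\overline{H_s}=H_s^{-1}$. The difference $\overline{H_w}-H_w$ is a combination
of the $H_v$ with $v<w$. By \cite[Theorem 1.1]{KL} there is a unique
bar-invariant element
\[
C_w\in H_w+\sum_{v<w}t\bZ[t]\,H_v .
\]
Setting $t=1$ gives the KL basis of $\bZ S_n$, which we also write $\{C_w\}$.
The $C_u$ with $u\in S_J$ form the KL basis of $\bZ S_J$.

The preorder $\leq_L$ is generated by declaring $v\leq_Lw$ when $C_v$ occurs in
$sC_w$ for some $s\in I$. Its equivalence classes are the \emph{left cells}. The
\emph{cell module} of a left cell $\Gamma$ has $\bC$-basis
$\{C_w\mid w\in\Gamma\}$, and the group acts by multiplying on the left and
discarding the terms outside $\Gamma$. The following theorem defines the KL basis
of $S^\lambda$.

\begin{Theorem}[{\cite{KL}; see \cite[Section 6.5]{BB}}]\label{thm:cells}
The left cells of $S_n$ are the fibres of $w\mapsto Q(w)$. If $C_w$ is renamed
$C_{P(w)}$, the matrices of a cell module depend only on the shape $\lambda$ of
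its recording tableau. The modules $S^\lambda$ so obtained are irreducible and
pairwise non-isomorphic.
\end{Theorem}

Thus the $(T',T)$ entry of $[g]$ is an integer, namely the coefficient of
$C_{(T',A)}$ in $gC_{(T,A)}$, and we are free to choose $A\in SYT(\lambda)$.

\section{Two Branching Rules via the KL Basis}\label{sec:branching}

This section proves Theorem~\ref{thm:branching}. We first show that, up to terms
of smaller depth, a parabolic subgroup acts on each of its cosets as it does on
itself.

\begin{Lemma}\label{lem:coset}
Let $J\subseteq I$, let $x$ be $J$-minimal, and let $g,u\in S_J$. If
$gC_u=\sum_{v\in S_J}a_vC_v$, then
\[
gC_{ux}=\sum_{v\in S_J}a_vC_{vx}
+\bigl(\text{a combination of $C_y$ with $y$ of $J$-depth less than $l(x)$}\bigr).
\]
\end{Lemma}

\begin{proof}
In the Hecke algebra, let $N$ be the span of the $H_y$ with $y$ of depth less
than $l(x)$. It is stable under left multiplication by $H_v$ for $v\in S_J$. By
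the subword property, if $y\leq w$ then either $y\in S_Jw$ or $y$ has smaller
depth than $w$. Hence $N$ is bar-stable, and is also spanned by the $C_y$ with
$y$ of depth less than $l(x)$. For the same reason,
\[
C_{ux}-C_uH_x\equiv\sum_{v\in S_J}p_vH_{vx}\pmod N,
\qquad\text{with }p_v\in t\bZ[t].
\]
The left side is bar-invariant modulo $N$, because $\overline{H_x}-H_x\in N$. A
longest $v$ with $p_v\neq0$ would therefore have $\overline{p_v}=p_v$, which is
impossible. So $C_{ux}\equiv C_uH_x \pmod N$ for every $u\in S_J$. Now set $t=1$
and multiply on the left by $g$.
\end{proof}

For the rest of this section, put $J=\{s_1,\dots,s_{n-2}\}$ and
$K=\{s_2,\dots,s_{n-1}\}$. Then $S_J=S_{n-1}$, and $u\mapsto u^+:=cuc^{-1}$ is an
isomorphism $S_J\to S_K$. It sends $s_j$ to $s_{j+1}$, so it matches the two KL
bases. The two factorisations of a permutation $w$ are read off as follows.
\begin{itemize}
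\item For $J$ we have $w=ux$, where $u$ is $w$ with $n$ erased. The factor $x$
depends only on the position $k=w^{-1}(n)$, and $l(x)=n-k$.
\item For $K$ we have $w=u^+y$, where $u$ is $w$ with $1$ erased and the other
letters lowered by $1$. The factor $y$ depends only on the position
$k=w^{-1}(1)$, and $l(y)=k-1$.
\end{itemize}
Let $A\in SYT(\lambda)$ be filled with $1,\dots,n$ one column after another, and
let $B\in SYT(\lambda)$ be filled one row after another.

\begin{Lemma}\label{lem:bump}
For $1\leq i\leq r$ there are tableaux $A_i,B_i\in SYT(\mu_i)$, a $J$-minimal
$x_i$ and a $K$-minimal $y_i$ such that every $T\in SYT(\lambda)$ of index $i$
satisfies
\[
(T,A)=(d(T),A_i)\,x_i
\qquad\text{and}\qquad
(\pr(T),B)=(d(T),B_i)^+\,y_i .
\]
Both $l(x_i)$ and $l(y_i)$ increase strictly with $i$.
\end{Lemma}

\begin{proof}
Let $w=(T,A)$, respectively $w=(\pr(T),B)$, and take $u$ and $k$ as in the first,
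respectively second, factorisation above. Then $P(u)=d(T)$ by (R3), respectively
(R4), so $u$ has shape $\mu_i$.

The number $k$ is the last (first) letter of $w^{-1}$, and the remaining letters
form a word $z$ in the same relative order as $u^{-1}$. By (R1) and (R2), row
(column) insertion of $k$ into $P(z)$ produces $A$ (respectively $B$). As $P(z)$
has shape $\mu_i$, the new box is the removable box $i$. Reverse bumping from this
box recovers $k$ and $P(z)$, and hence $P(u^{-1})=Q(u)$. So $k$ and $Q(u)$ depend
only on $i$, which gives the two formulas.

The columns of $A$ consist of consecutive integers, so reverse row bumping in $A$
travels straight up: $k$ is the top entry of the column containing box $i$.
Likewise, reverse column bumping in $B$ travels straight left: $k$ is the first
entry of the row containing box $i$. As $i$ grows, box $i$ moves strictly left and
strictly down. Hence $n-k$ increases strictly in the first case, and $k-1$ in the
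second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branching}]
The $(T',T)$ entries of $[g]$ and of $\Pi^{-1}[g^+]\Pi$ are the coefficients
\[
\text{of }C_{(T',A)}\text{ in }g\,C_{(T,A)}
\qquad\text{and}\qquad
\text{of }C_{(\pr(T'),B)}\text{ in }g^+C_{(\pr(T),B)} .
\]
Factor these permutations by Lemma~\ref{lem:bump}, and apply
Lemma~\ref{lem:coset} to $J$ and to $K$. If $\idx(T')>\idx(T)$, the permutation
belonging to $T'$ has the greater depth, so both coefficients vanish. If
$\idx(T')=\idx(T)=i$, they equal the coefficients
\[
\text{of }C_{(d(T'),A_i)}\text{ in }g\,C_{(d(T),A_i)}
\qquad\text{and}\qquad
\text{of }C_{(d(T'),B_i)}\text{ in }g\,C_{(d(T),B_i)} .
\]
Each of these is the $(d(T'),d(T))$ entry of the matrix of $g$ on $S^{\mu_i}$.
\end{proof}

\section{The long cycle as an intertwiner}\label{sec:cycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $U=\Pi^{-1}[c]$. For all $g\in S_{n-1}$,
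\[
U\,[g]=\bigl(\Pi^{-1}[cgc^{-1}]\Pi\bigr)\,U .
\]
So $U$ is a homomorphism $V\to V'$ between the two $S_{n-1}$-modules given by the
matrices of Theorem~\ref{thm:branching}. By that theorem, the basis vectors of
index at most $i$ span submodules $V_i\subseteq V$ and $V'_i\subseteq V'$. The
composition factors of $V_i$ are $S^{\mu_1},\dots,S^{\mu_i}$, and those of
$V'/V'_i$ are $S^{\mu_{i+1}},\dots,S^{\mu_r}$. No factor is in both lists, so
$UV_i\subseteq V_i'$. That is, $U$ is block upper triangular.

The $i$th diagonal block of $U$ now commutes with the action of $S_{n-1}$ on
$S^{\mu_i}$. By Schur's lemma it is a scalar $\epsilon_i$. The matrix $[c]$ is
integral and of finite order, so $U$ is integral with determinant $\pm1$.
Therefore $\epsilon_i=\pm1$, and the equation $[c]=\Pi U$ is \eqref{eq:main}.

Finally, let $E$ be the diagonal matrix with entries $\epsilon_{\idx(T)}$. Then
$\Pi E$ is orthogonal and $EU$ is upper unitriangular, so $[c]=(\Pi E)(EU)$ is
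the QR decomposition.
\end{proof}

A rectangle has $r=1$. In that case $[c]=\pm\Pi$, which is Rhoades' theorem.

\begin{eg}
Take $\lambda=(3,1)$, and separate the rows of a tableau by a slash, so that
$A=134/2$ and $B=123/4$. The permutations in Lemma~\ref{lem:bump} are as follows.
\[
\begin{array}{c|c|c|c|c}
T&\idx(T)&\pr(T)&(T,A)&(\pr(T),B)\\ \hline
134/2&1&124/3&213\mathbf{4}&\mathbf{1}342\\
124/3&1&123/4&312\mathbf{4}&\mathbf{1}243\\
123/4&2&134/2&\mathbf{4}123&234\mathbf{1}
\end{array}
\]
When the index grows, the letter $4$ moves left in one cell and the letter $1$
moves right in the other. With the basis in this order, $\epsilon_1=1$,
$\epsilon_2=-1$ and
\[
[c]=\begin{pmatrix}0&0&-1\\1&0&-1\\0&1&-1\end{pmatrix}
=\begin{pmatrix}0&0&-1\\1&0&0\\0&1&0\end{pmatrix}
\begin{pmatrix}1&0&-1\\0&1&-1\\0&0&1\end{pmatrix}.
\]
\end{eg}

\section{Separable permutations acting on the KL basis}\label{sec:other}

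It remains to prove Theorem~\ref{thm:separable}. Nothing in this section was used
above. From now on $J\subseteq I$ is arbitrary, $w_J$ is the longest element of
$S_J$, and $w_0=w_I$.

As observed in \cite{GY}, where the remark is credited to Gibson, every separable
permutation has the form
\begin{equation}\label{eq:chain}
w=w_{J_k}\cdots w_{J_1},\qquad J_1\subseteq\dots\subseteq J_k\subseteq I .
\end{equation}
Indeed, such products are closed under direct sums: pad the shorter chain with
empty sets and take unions. They are closed under left multiplication by $w_0$:
append $I$ to the chain. They are therefore closed under skew sums, since
$u\ominus v=w_0(w_0u\oplus w_0v)$, with each $w_0$ of the appropriate size.

We next describe the bijection. Let $\ev_b$ be the involution which evacuates the
subtableau with entries $1,\dots,b$, and let $\ev$ be evacuation of a whole
tableau. We need one more textbook fact, due to Sch\"utzenberger
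\cite[Appendix A.1]{Fu}:
\begin{equation}\label{eq:ev}
w_0\,(P,Q)\,w_0=(\ev(P),\ev(Q)).
\end{equation}
For $1\leq a\leq b\leq n$, define $\varphi_{[a,b]}\colon S_n\to S_n$ by
rearranging the letters $a,\dots,b$ among their positions, so that their
standardised subword changes from $(P',Q')$ to $(\ev(P'),Q')$. Then
\begin{equation}\label{eq:phi}
\varphi_{[a,b]}(P,Q)=(\ev_b\,\ev_{b-a+1}\,\ev_b(P),\,Q).
\end{equation}
To see this, suppose that the letters $1,\dots,b$ of a permutation $v$ are
rearranged without changing the recording tableau of their subword. In $v^{-1}$
this replaces the prefix of length $b$ by one with the same insertion tableau. By
(R1), neither $Q(v)$ nor the entries of $P(v)$ greater than $b$ change. This
proves \eqref{eq:phi} for $a=1$, and reduces the general case to $b=n$. That case
follows from \eqref{eq:ev}, which also gives
$\varphi_{[a,n]}(v)=w_0\,\varphi_{[1,n-a+1]}(w_0vw_0)\,w_0$.

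Let $\varphi_J$ be the product of the commuting maps $\varphi_{[a,b]}$, as $[a,b]$
runs over the orbits of $S_J$. By \eqref{eq:phi} it preserves left cells and
induces a bijection of $SYT(\lambda)$. These are the generalised Sch\"utzenberger
involutions used in \cite{GY,GY2}; for their definition on cosets, compare
\cite{Bo}. To the permutation \eqref{eq:chain} we attach
$\varphi=\varphi_{J_k}\cdots\varphi_{J_1}$.

For $M\subseteq I$, the group $S_M$ is a product of symmetric groups. Its left
cells are products of left cells of the factors, and its cell modules are the
corresponding tensor products. In particular, $\varphi_J$ permutes the basis of
each cell module of $S_M$ when $J\subseteq M$, and we regard it as a linear map.
The next lemma is the theorem of \cite{BZ,St}, with Stembridge's argument.

\begin{Lemma}\label{lem:long}
On each cell module of $S_J$ we have $w_J=\pm\varphi_J$.
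\end{Lemma}

\begin{proof}
It suffices to treat one factor, so let $J=I$. Conjugation by $w_0$ permutes $I$,
and so sends $C_v$ to $C_{w_0vw_0}$. By \eqref{eq:ev} and
Theorem~\ref{thm:cells}, it follows that $w_0gw_0$ acts on $S^\lambda$ as
$\varphi_I\,g\,\varphi_I^{-1}$ for all $g\in S_n$. By Schur's lemma
$\varphi_I^{-1}w_0$ is a scalar. Its matrix is integral with determinant $\pm1$,
so the scalar is $\pm1$.
\end{proof}

\begin{Proposition}\label{prop:chain}
Let $w$ and $\varphi$ be as above, and let $J_k\subseteq M\subseteq I$. The basis
of any cell module of $S_M$ can be ordered so that $\varphi^{-1}w$ is block upper
triangular, with every diagonal block equal to plus or minus an identity matrix.
\end{Proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $J=J_k$. Partition
$S_M$ into the sets $\Gamma x$, where $\Gamma$ is a left cell of $S_J$ and
$x\in S_M$ is $J$-minimal. Order these sets first by $l(x)$, then by a linear
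extension of $\leq_L$ on the left cells of $S_J$, and then arbitrarily. By
Lemma~\ref{lem:coset}, $S_J$ acts on the KL basis of $\bC S_M$ by block upper
triangular matrices, and the diagonal block at $\Gamma x$ is the cell module of
$\Gamma$. The same lemma shows that each $\Gamma x$ lies within one left cell of
$S_M$. So the given cell is a union of sets $\Gamma x$, and the action of $S_J$ on
its module has the same block form.

For $u\in S_J$, the words $u$ and $ux$ have the same subword on each orbit of
$S_J$, so $\varphi(ux)=\varphi(u)x$. Hence $\varphi^{-1}w$ is block upper
triangular, and its diagonal block at $\Gamma x$ is the matrix of $\varphi^{-1}w$
on the cell module of $\Gamma$. On that module, Lemma~\ref{lem:long} gives
\[
\varphi^{-1}w=\pm(\varphi_{J_{k-1}}\cdots\varphi_{J_1})^{-1}\,
w_{J_{k-1}}\cdots w_{J_1}.
\]
The induction hypothesis, with $J$ in place of $M$, now orders and subdivides each
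block as required.
\end{proof}

Take $M=I$, and let $E$ be the diagonal part of the matrix $U=\varphi^{-1}[w]$ on
$S^\lambda$, in the order given by Proposition~\ref{prop:chain}. Then
$[w]=(\varphi E)(EU)$ is the QR decomposition, and Theorem~\ref{thm:separable} is
proved.

\end{document}
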